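\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\da}{\mathsf a}
\newcommand{\db}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The conformal field theory of loop soup windings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G60, 60J65, 81T40, 82B41}

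\begin{abstract}
We identify the conformal field theory defined by the winding fields $e^{i\beta N}$ of the Brownian loop soup with intensity $\lambda$. In a symmetric simply connected domain, and in the whole plane, the spin field ($\beta=\pi$) is reflection positive if and only if $2\lambda$ is an integer, and the fields with $0<\beta<\pi$ are reflection positive if and only if $\lambda$ is an integer. At these intensities we determine the Osterwalder--Schrader Hilbert space and the dilation operator in every charge sector. They are those of the $O(2\lambda)$-invariant, respectively $U(\lambda)$-invariant, part of an orbifold of $2\lambda$ free bosons.

We also prove that a winding field of conformal dimension $\Delta<1/2$ locally determines the occupation field of the soup. In particular, the spin field at $\lambda=1/2$ determines the Wick square of the Gaussian free field.
\end{abstract}

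\maketitle

\section{Introduction}

The Brownian loop soup of Lawler and Werner \cite{LW} is a conformally invariant Poisson ensemble of planar loops, governed by an intensity $\lambda>0$. It is the scaling limit of the random walk loop soup \cite{LT}, and in many respects it behaves like a conformal field theory (CFT) of central charge $c=2\lambda$. For $c\le1$ its clusters produce the simple conformal loop ensembles \cite{SW}. For integer $c$, its occupation field is distributed like half the sum of the Wick squares of $c$ Gaussian free fields \cite{LJbook}.

Camia, Gandolfi and Kleban \cite{CGK} obtained local fields $V_\beta(z)=e^{i\beta N(z)}$ from the total winding $N(z)$ of the soup around $z$. They proved that the correlation functions transform like those of primary fields, with a dimension that is periodic in $\beta$, and they asked which CFT these functions define. Van de Brug, Camia and Lis \cite{BCL} showed that the functions with $\beta=\pi$ are scaling limits for a lattice spin system, and that $V_\beta$ exists as a random distribution when its dimension is small (see also \cite{LJwind}). They also proved that a massive version of the spin system is reflection positive at $\lambda=1/2$. Reflection positivity is what turns correlation functions into a quantum theory with a Hilbert space and a Hamiltonian \cite{OS}. In this paper we decide when the winding fields have this property, and we find the quantum theory whenever they do.

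Free bosons suggest a candidate. At integer intensities, $V_\beta$ should act as a twist field in the sense of \cite{DFMS,Zam}, and orbifolds with a continuous twist angle have been considered in the physics literature \cite{GS,FR}. For $\lambda=1/2$ and $\beta=\pi$, Aru and Lupu \cite{AL} recently computed the two-point function, matched it with the orbifold prediction and related it to CLE$_4$. On the other hand, theories with a non-integer number of components are expected to have states of negative norm \cite{BR}. Le Jan \cite{LJrp} has proved that the occupation field in a strip is reflection positive exactly when $2\lambda$ is an integer. His work is the closest precedent for ours. By varying a potential, he reduces the question to the classical problem of which powers of a determinant are positive definite kernels (see \cite{FK}), and we use the same obstruction. Winding fields, however, come with no potential to vary, and for $\beta<\pi$ the set of admissible intensities turns out to be different.

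In Section \ref{sec:corr} we construct M\"obius covariant winding correlations in the whole plane. Section \ref{sec:rp} contains the two main results. Theorem \ref{thm:rp} says that reflection positivity holds precisely for
\[
2\lambda\in\mathbb N\quad\text{if }\beta=\pi,\qquad\qquad \lambda\in\mathbb N\quad\text{if }0<\beta<\pi .
\]
Theorem \ref{thm:states} gives the Hilbert space and the Hamiltonian in all these cases, both in a strip and in radial quantization. For the spin field at $\lambda=1/2$ they are those of the full $\Z_2$-orbifold of the non-compact free boson.

Both theorems rest on two propositions proved in Section \ref{sec:dip}. The first expresses every correlation function through Dirichlet-to-Neumann operators with monodromy. The second, which is the main new step, says that these operators satisfy no analytic relation whatsoever. To prove it we insert a pair of nearby opposite charges, which acts as a weak point obstacle. A density argument for products of harmonic functions, in the spirit of Calder\'on \cite{Cal}, then shows that the analytic functions vanishing on all our operators are closed under differentiation. The difference between $\beta=\pi$ and $\beta<\pi$ enters through the monodromy in this argument.

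In Section \ref{sec:occ} the same pairs of charges are used to recover the occupation field from a single sample of $V_\beta$, in the whole range $\Delta<1/2$ in which the field was constructed in \cite{BCL}. Reconstruction theorems of this type are known for imaginary multiplicative chaos \cite{AJ} and for the Ising magnetization field \cite{Planted}. Our estimator is modelled on that of \cite{AJ} and on the asymptotics of the Wiener sausage \cite{LG}.

\section{Winding correlations in domains and in the plane}\label{sec:corr}

In this section we fix notation and prove two lemmas on Brownian paths weighted by phases. We then use them to pass from bounded domains to the plane.

Let $X$ be a standard planar Brownian motion, and let $p_D$ be its heat kernel with killing outside a domain $D$. Integrating the bridge laws against $p_D(t,x,y)\,dt$ gives a measure $\mu_{x,y}$ on paths from $x$ to $y$. Its mass is $2G(x,y)$, where $G(x,y)\sim-\frac1{2\pi}\log|x-y|$ is the Green's function of $D$. The \emph{Brownian loop measure} is $\mu_D=t_\gamma^{-1}\int_D\mu_{x,x}\,dx$, where $t_\gamma$ is the duration of the loop $\gamma$. As a measure on unrooted loops it is conformally invariant \cite{LW}. We write $\mu_D^\delta$ for its restriction to loops of diameter larger than $\delta$, which is finite if $D$ is bounded. The \emph{loop soup} is the Poisson process with intensity $\lambda\mu_D$.

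A \emph{configuration} $A$ is a finite set of distinct marked points $z_j$ with nonzero charges $\beta_j\in\R/2\pi\Z$. It is \emph{neutral} if its total charge is zero. With $N_\gamma(z)$ the winding number of $\gamma$ around $z$, put
\[
h_A(\gamma)=\exp\Big(i\sum_j\beta_jN_\gamma(z_j)\Big),\qquad \Delta(\beta)=\lambda\frac{\beta(2\pi-\beta)}{8\pi^2}\quad(0\le\beta<2\pi).
\]
We use the following results of \cite{CGK}. First,
\begin{equation}\label{eq:one}
\lambda\mu_\C\big(1-\cos\beta N_\gamma(z);\ a<\diam\gamma\le b\big)=2\Delta(\beta)\log(b/a).
\end{equation}
Second, in a bounded simply connected domain the correlation functions
\begin{equation}\label{eq:psi}
\psi_D(A)=\lim_{\delta\to0}\delta^{-2\sum_j\Delta(\beta_j)}\exp\big[\lambda\mu_D^\delta(h_A-1)\big]
\end{equation}
satisfy, for every conformal map $f$,
\begin{equation}\label{eq:cov}
\psi_{f(D)}(fA)=\psi_D(A)\prod_j|f'(z_j)|^{-2\Delta(\beta_j)} .
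\end{equation}
By \eqref{eq:one}, the expression in \eqref{eq:psi} is constant for small $\delta$. Reversing the orientation of loops shows that it is positive, and unchanged when all charges change sign. We use \eqref{eq:cov} to define $\psi_D$ in every domain of the Riemann sphere that is conformally a disc.

To define $h_A$ on open paths, join the marked points by \emph{cuts} to the boundary, or to a common point if $A$ is neutral. Each crossing of the $j$-th cut contributes $e^{\pm i\beta_j}$, and points of a cut are counted on its left side. Then $h_A$ is multiplicative under concatenation and is conjugated by time reversal. Hence the twisted Green's function $G_A(x,y)=\frac12\mu_{x,y}(h_A)$ satisfies $|G_A|\le G$ and $G_A(x,y)=\overline{G_A(y,x)}$.

A bounded multivalued harmonic function $u$ on the complement of the marked points is \emph{$A$-harmonic} if it is multiplied by $e^{i\beta_j}$ when continued anticlockwise around $z_j$. The branch fixed by the cuts satisfies $u(x)=\E_x[h_A(X_{[0,\tau]})u(X_\tau)]$ for exit times $\tau$. The modulus $|u|$ is single-valued, and it extends subharmonically across the marked points.

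\begin{lemma}\label{lem:theta}
Let $u$ be $A$-harmonic in a disc $B(p,a)$ whose only marked point is $p$, and suppose $|u|\le1$. Then $|u|\le\theta$ on $B(p,2a/3)$, where $\theta<1$ depends only on the charge.
\end{lemma}

\begin{proof}
Scale so that $a=1$. If the claim fails, the maximum principle and a normal family argument give such a function with $|u|=1$ at a point of $\partial B(p,2/3)$. Then $u$ is locally constant and nonzero, which contradicts its monodromy.
\end{proof}

Let $S_1,S_2$ be disjoint smooth Jordan curves in $D$, or two cross-sections of a strip. The \emph{hitting operator} from $S_1$ to $S_2$ is
\[
Pf(x)=\E_x\big[h_A(X_{[0,\sigma]})f(X_\sigma);\ \sigma<\tau\big],\qquad x\in S_1,
\]
where $\sigma$ is the hitting time of $S_2$ and $\tau$ is the exit time of $D$. It has a bounded kernel. Norms of hitting operators will refer to the supremum norm, so $\|P\|\le1$. By Lemma \ref{lem:theta}, $\|P\|<1$ if the paths can reach a neighborhood of a marked point before time $\sigma$. Let $P'$ be the hitting operator from $S_2$ to $S_1$, and put
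\[
\T(PP')=\sum_{m\ge1}\frac1m\tr(PP')^m .
\]
Since $|\tr(YP)|\le C_P\|Y\|$, this series is continuous in either operator, the other being fixed, as long as $\|P\|\|P'\|<1$. The next lemma is a weighted form of a formula of Dub\'edat \cite[Section 2]{Dub}.

\begin{lemma}\label{lem:cross}
If $D$ is bounded or a strip, then $\mu_D(h_A;\ \gamma\text{ meets }S_1\text{ and }S_2)=\T(PP')$.
\end{lemma}

\begin{proof}
Let $\nu_m$ be the measure on loops obtained by concatenating $m$ round trips from $S_1$ to $S_2$ and back, each piece being a Brownian motion stopped at the other curve. The junction points are weighted by the product of the $2m$ hitting densities, so that $\nu_m(h_A)=\tr(PP')^m$. It suffices to show that $\nu_m/m$ is the restriction of $\mu_D$ to loops making $m$ round trips.

Weight $\nu_m/m$ by the duration and choose a uniform root. By cyclic symmetry we may drop the factor $1/m$ and place the root in the first round trip. Splitting a piece at the root $x$ gives the following description: $x$ has Lebesgue measure, a Brownian motion from $x$ runs through $2m$ alternating hitting times, and the loop is closed by a path to $x$ that avoids the next curve. By the strong Markov property this is $\int\mu_{x,x}\,dx$ restricted to loops with $m$ round trips. The same weighting and rooting applied to $\mu_D$ gives the same measure.
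\end{proof}

Fix a nonempty neutral configuration $A_0$ in $\C$, and let $\D$ be the unit disc.

\begin{proposition}[Correlations in the plane]\label{prop:plane}
For every nonempty neutral configuration $A$, the limit
\[
\psi_\C(A)=\lim_{R\to\infty}\psi_{R\D}(A)/\psi_{R\D}(A_0)
\]
exists in $(0,\infty)$. It satisfies \eqref{eq:cov} for all M\"obius maps with no pole in $A$.
\end{proposition}

\begin{proof}
Let $A,A'$ be nonempty and neutral, and let $p$ be an unmarked point of the sphere. Let $D_k$ be complements of closed discs shrinking to $p$. Choose a Jordan curve $S_1$ around the marked points and the cuts, and a Jordan curve $S_2$ around $S_1$, with $p$ outside $S_2$. Let $U$ be the interior of $S_2$. A loop with $h_A\ne1$ that is not contained in $U$ meets both curves. Hence, by \eqref{eq:psi} and Lemma \ref{lem:cross},
\[
\frac{\psi_{D_k}(A)}{\psi_{D_k}(A')}=\frac{\psi_U(A)}{\psi_U(A')}\exp\lambda\big[\T(P_AP'_k)-\T(P_{A'}P'_k)\big],
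\]
where $P_k'$ is the hitting operator from $S_2$ to $S_1$ in $D_k$. (If $D_k$ is unbounded, first apply a M\"obius map; $h_A$ is invariant because $A$ is neutral.) Points are polar, so $P'_k$ converges in norm to the hitting operator on the sphere. Since $\|P_A\|,\|P_{A'}\|<1$, the ratio has a positive limit, and this limit is the same for $p$ as for $\infty$.

Taking $p=\infty$ gives existence. Taking $D_k=f^{-1}(R_k\D)$ with $R_k\to\infty$ gives \eqref{eq:cov} up to a positive factor that depends only on the M\"obius map $f$. This factor is multiplicative in $f$. It equals $1$, because $PSL_2(\C)$ is a perfect group.
\end{proof}

\section{Reflection positivity and the space of states}\label{sec:rp}

In this section we state the main theorems and derive them from two propositions, whose proofs are given in Section \ref{sec:dip}.

We treat two surfaces $M$ at once, both with coordinates $(t,y)$. The first is the \emph{strip} $\R\times(0,\pi)$, with $\psi=\psi_M$. The second is the \emph{cylinder} $\R\times\R/2\pi\Z$, identified with $\C\setminus\{0\}$ by $z=e^{t+iy}$, with
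\[
\psi(A)=\psi_\C(A)\prod_j|z_j|^{2\Delta(\beta_j)} .
\]
Let $\vartheta$ reflect points in the \emph{mirror} $\{t=0\}$ and reverse their charges, and let $A^u$ be the translate of $A$ by $u$ in the $t$ direction. On both surfaces $\psi$ is invariant under $\vartheta$ and under translations. On the cylinder this follows from Proposition \ref{prop:plane} and symmetry under complex conjugation; there, translations are the dilations of the plane.

Fix $\beta\in(0,\pi]$, and consider configurations in $\{t>0\}$ whose charges are $\pm\beta$. On the cylinder, the \emph{sector} $\mathcal C_q$ consists of the nonempty ones with total charge $q$, where $q$ ranges over the subgroup of $\R/2\pi\Z$ generated by $\beta$. In the strip, all these configurations form a single sector, and we set $q=0$ in every formula. A sector is \emph{reflection positive} if the kernel
\[
(A,B)\longmapsto\psi(A\cup\vartheta B),\qquad A,B\in\mathcal C_q,
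\]
is positive semidefinite. Its \emph{Osterwalder--Schrader space} $\mathcal H_q$ is then the complex Hilbert space generated by vectors $[A]$ with these inner products. Put
\[
(\K,d)=\begin{cases}(\R,1)&\text{if }\beta=\pi,\\ (\C,2)&\text{if }0<\beta<\pi,\end{cases}\qquad n=\frac{2\lambda}d .
\]

\begin{theorem}[Unitarity]\label{thm:rp}
If $n$ is an integer, then the strip and all sectors of the cylinder are reflection positive. If $n$ is not an integer, then none of them is.
\end{theorem}

\begin{remark}
A simply connected proper subdomain of $\C$ that is symmetric about a line can be mapped conformally onto the strip, intertwining the reflections. By \eqref{eq:cov}, Theorem \ref{thm:rp} holds in every such domain. By \cite[Theorem 4.1]{BCL}, the rescaled correlations of the lattice spin system converge to $\psi_D$ with $\beta=\pi$, up to a constant factor for each point. So if $2\lambda\notin\mathbb N$, the lattice spin system in the unit disc fails to be reflection positive in the vertical diameter for all sufficiently small meshes.
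\end{remark}

We now describe the free theory. Let $\hh$ be the $L^2$ space of $\K$-valued functions on the mirror. On the cylinder these functions are taken quasi-periodic, $f(y+2\pi)=e^{-iq}f(y)$. Let $\omega=(-\partial_y^2)^{1/2}$, with Dirichlet conditions in the strip, and fix an orthonormal basis of trigonometric eigenfunctions. The eigenvalues are
\[
\omega_k=k\quad(k\ge1)\ \text{ in the strip},\qquad \omega_k=|k+q/2\pi|\quad(k\in\Z)\ \text{ on the cylinder}.
\]

For integer $n$, give each mode a variable $\phi_k\in\K^n$. Let $\nu$ be the product of the probability measures with densities proportional to $e^{-\omega_k|\phi_k|^2}$, with Lebesgue measure used instead if $\omega_k=0$. The Hamiltonian of $2\lambda$ free real bosons is the operator
\[
H_0=\sum_k\big(-\tfrac12\nabla_k^2+\omega_k\,\phi_k\cdot\nabla_k\big)
\]
on $L^2(\nu)$. Thus $e^{-uH_0}$ is the semigroup of independent Ornstein--Uhlenbeck processes, the zero mode being a Brownian motion. Let $\Gamma=O(n)$ if $\K=\R$ and $\Gamma=U(n)$ if $\K=\C$, acting on all the $\phi_k$ simultaneously.

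\begin{theorem}[The space of states]\label{thm:states}
Let $n$ be an integer. There is a unitary map from $\mathcal H_q$ onto the $\Gamma$-invariant subspace of $L^2(\nu)$, under which the translation $[A]\mapsto[A^u]$ becomes $e^{-uH}$ with
\[
H=2\Delta(q)+H_0 .
\]
\end{theorem}

\begin{remark}
On the cylinder, the spectrum of $H$ is the set of scaling dimensions of the theory. In the sector $q=0$ it is $[0,\infty)$, and there is no normalizable vacuum. In all other sectors, and in the strip, it is discrete, and Molien's formula gives
\[
\tr x^{H}=x^{2\Delta(q)}\int_\Gamma\prod_k\det{}_{\R}\big(1-x^{\omega_k}g\big)^{-1}\,dg,\qquad0<x<1 .
\]
For $\beta=\pi$ and $\lambda=1/2$ we have $\Gamma=\{\pm1\}$, and the sectors $q=0,\pi$ are the untwisted and twisted sectors of the $\Z_2$-orbifold of the non-compact boson. For $\beta<\pi$ and $\lambda=1$ we obtain the sectors of the continuous orbifold $\C/U(1)$ whose angles are multiples of $\beta$.
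\end{remark}

For $A\in\mathcal C_q$ and $f\in\hh$, let $u_f$ be the $A$-harmonic function on $\{t>0\}$ with boundary values $f$ on the mirror. It vanishes on the sides of the strip, and on the cylinder it is single-valued for large $t$. The \emph{Dirichlet-to-Neumann operator} of $A$ is
\[
\Lambda_Af=-\partial_tu_f|_{t=0}.
\]
It acts on $\hh$, since all phases are real when $\beta=\pi$.

On the cylinder, fix $r>1$ so large that $\sum_{\omega_k>0}(\coth(r\omega_k)-1)<1/4$. Let $\hat\omega$ be $\omega$ with its zero eigenvalue, if there is one, replaced by $1/r$. Put
\[
K_A=\hat\omega^{-1/2}\Lambda_A\hat\omega^{-1/2}-1,\qquad \Det\Lambda=\det\big(\tfrac12\hat\omega^{-1/2}\Lambda\hat\omega^{-1/2}\big).
\]
Let $\mathcal E$ be the real Banach space of self-adjoint trace class operators on $\hh$, and let $\mathcal B=\{K\in\mathcal E:\|K\|_1<1/2\}$. The next two propositions hold for every $\lambda>0$.

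\begin{proposition}[Gluing]\label{prop:glue}
For $A\in\mathcal C_q$, the operator $\Lambda_A$ is self-adjoint and positive definite, and $K_A\in\mathcal E$. There are numbers $c_q>0$ and $Z(A)>0$, with $Z(A^u)=e^{-2\Delta(q)u}Z(A)$, such that
\begin{equation}\label{eq:glue}
\psi(A\cup\vartheta B)=c_qZ(A)Z(B)\left[\frac{\Det(\Lambda_A+\Lambda_B)}{\Det(\Lambda_A+\omega)\Det(\Lambda_B+\omega)}\right]^{-\lambda}.
\end{equation}
Moreover, with the last term read as $u$ on the zero mode,
\begin{equation}\label{eq:flow}
(\Lambda_{A^u}+\omega)^{-1}=e^{-u\omega}(\Lambda_A+\omega)^{-1}e^{-u\omega}+\frac{1-e^{-2u\omega}}{2\omega}.
\end{equation}
\end{proposition}

\begin{proposition}[No analytic relations]\label{prop:unique}
If a real-analytic function on $\mathcal B$ vanishes at every $K_A\in\mathcal B$ with $A\in\mathcal C_q$, then it vanishes identically.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:states} and of the first part of Theorem \ref{thm:rp}]
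Let $n$ be an integer and put
\[
\Psi_A(\phi)=\exp\Big(-\frac12\sum_{j,k}(\Lambda_A-\omega)_{jk}\,\bar\phi_j\cdot\phi_k\Big).
\]
This function is $\Gamma$-invariant. Since $dn/2=\lambda$, Gaussian integration gives, for some constant $C>0$,
\[
\int\Psi_A\Psi_B\,d\nu=C\Det(\Lambda_A+\Lambda_B)^{-\lambda},\qquad\int\Psi_A\,d\nu=C\Det(\Lambda_A+\omega)^{-\lambda}.
\]
Let $\rho_A=\Psi_A/\int\Psi_A\,d\nu$. By \eqref{eq:glue}, the kernel $\psi(A\cup\vartheta B)$ is a positive constant times $Z(A)Z(B)\langle\rho_A,\rho_B\rangle$. This proves reflection positivity, and shows that $[A]\mapsto Z(A)\rho_A$ is a multiple of an isometry.

The measure $\rho_A\nu$ is the centered Gaussian law with covariance $(\Lambda_A+\omega)^{-1}$ in each of the $n$ components. The semigroup $e^{-uH_0}$ is symmetric and Markov, so $e^{-uH_0}\rho_A$ is the density at time $u$ of the Ornstein--Uhlenbeck process started from this law. The covariance at time $u$ is the right-hand side of \eqref{eq:flow}. Therefore $e^{-uH_0}\rho_A=\rho_{A^u}$, and the scaling of $Z$ gives the formula for $H$.

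It remains to show that the isometry is onto. Put $\xi_k=\hat\omega_k^{1/2}\phi_k$, and let $\hat\nu$ be the probability measure under which the $\xi_k$ are independent with density proportional to $e^{-|\xi_k|^2}$. If there is a zero mode $\phi_0$, multiply all functions by $e^{|\phi_0|^2/2r}$. Up to a constant, this identifies $L^2(\nu)$ with $L^2(\hat\nu)$ and turns $\Psi_A$ into $\exp(-\frac12\langle\xi,K_A\xi\rangle)$. Diagonalizing $K$ and using Minkowski's inequality, we get
\[
\big\|\langle\xi,K\xi\rangle^m\big\|_{L^2(\hat\nu)}\le\|K\|_1^m\big(\lambda(\lambda+1)\cdots(\lambda+2m-1)\big)^{1/2}.
\]
Hence $K\mapsto\exp(-\frac12\langle\xi,K\xi\rangle)\in L^2(\hat\nu)$ is analytic on $\mathcal B$.

Let $\Phi$ be a $\Gamma$-invariant vector orthogonal to all $\Psi_A$. By Proposition \ref{prop:unique}, it is orthogonal to $\exp(-\frac12\langle\xi,K\xi\rangle)$ for every $K\in\mathcal B$. Differentiating at $K=0$ shows that it is orthogonal to all polynomials in the products $\bar\xi_j\cdot\xi_k$. By the first fundamental theorem of invariant theory \cite{Weyl}, these are all the $\Gamma$-invariant polynomials. Polynomials are dense in $L^2(\hat\nu)$, so averaging over $\Gamma$ gives $\Phi=0$.
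\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:rp}]
Suppose that $\mathcal C_q$ is reflection positive. For $K\in\mathcal B$ put $T(K)=-K(2+K)^{-1}$. This map is analytic, its image contains a neighborhood of $0$ in $\mathcal E$, and the Hilbert--Schmidt norm of $T(K)$ is less than $1/3$. With $T=T(K)$ and $T'=T(K')$,
\[
1+\tfrac12(K+K')=(1+T)^{-1}(1-TT')(1+T')^{-1}.
\]
By \eqref{eq:glue}, the kernel $\det(1-TT')^{-\lambda}$ is thus positive semidefinite on $\{T(K_A):K_A\in\mathcal B\}$.

Expanding $\det(1-TT')^{-\lambda}=\exp\big(\lambda\sum_m\frac1m\tr(TT')^m\big)$ gives
\[
\det(1-TT')^{-\lambda}=\sum_{m\ge0}b_m(T^{\otimes m},T'^{\otimes m}),\qquad b_m(Y,Y')=\frac1{m!}\sum_{\pi}\lambda^{\#\pi}\tr(U_\pi YY').
\]
Here $\pi$ runs over the permutations of $m$ elements, $\#\pi$ is the number of cycles, and $U_\pi$ permutes the factors of $\hh^{\otimes m}$. We have $|b_m(Y,Y')|\le w_m\|Y\|_2\|Y'\|_2$, where $w_m=\lambda(\lambda+1)\cdots(\lambda+m-1)/m!$ grows at most polynomially.

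Let $\mathcal S_m$ be the closed real span of $\{T^{\otimes m}:T\in\mathcal E\}$ in the Hilbert--Schmidt norm. Let $\mathcal K=\bigoplus_m\mathcal S_m$, with squared norm $\sum_mw_m\|Y_m\|_2^2$. Then $b=\bigoplus_m b_m$ is a bounded bilinear form on $\mathcal K$, and $e(K)=(T(K)^{\otimes m})_{m\ge0}$ is an analytic map from $\mathcal B$ to $\mathcal K$. By Proposition \ref{prop:unique}, a vector orthogonal to all $e(K_A)$ is orthogonal to all $e(K)$, and hence is zero. So the $e(K_A)$ span a dense subspace, and $b$ is nonnegative on the whole of $\mathcal K$.

We finish with the determinant obstruction, as in \cite{FK,LJrp}. Fix $k$ of the modes. The determinant of a self-adjoint $k\times k$ matrix $T$ is a homogeneous polynomial of degree $k$, so it can be written as $\sum_ia_i(\tr T_iT)^k$ with real $a_i$ and self-adjoint $T_i$. Let $Y=\sum_ia_iT_i^{\otimes k}\in\mathcal S_k$. Then $b_k(Y,Y)$ is a polynomial in $\lambda$ of degree $k$, with leading coefficient $\|Y\|_2^2/k!>0$.

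To find its roots, let $\lambda=dj/2$ with $j\in\{0,\dots,k-1\}$. Let $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$ be independent standard complex Gaussian vectors in $\C^j$. Using the bilinear dot product, put $\Xi_{lm}=\frac12\xi_l\cdot\xi_m$ if $d=1$ and $\Xi_{lm}=\xi_l\cdot\eta_m$ if $d=2$. For small self-adjoint $k\times k$ matrices, Gaussian integration gives
\[
\det(1-TT')^{-\lambda}=\E\big[e^{\tr T\Xi}\,\overline{e^{\tr T'\Xi}}\big].
\]
The identity $\sum_ia_i(\tr T_i\Xi)^k=\det\Xi$ extends to complex matrices $\Xi$ (symmetric ones if $d=1$). Comparing terms of degree $k$ therefore gives $b_k(Y,Y)=\E|\det\Xi|^2/k!^2$. This is zero, because $\Xi$ has rank at most $j<k$. Consequently, for every $\lambda$,
\[
b_k(Y,Y)=C\,n(n-1)\cdots(n-k+1),\qquad C>0 .
\]
If $n$ is not an integer, this is negative for $k=\lceil n\rceil+1$, which is a contradiction.
\end{proof}

\section{Gluing, dipoles and walls}\label{sec:dip}

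In this section we prove Propositions \ref{prop:glue} and \ref{prop:unique}. For $s>0$ put $J_s=\omega\coth(s\omega)$ and $\Pi_s=\omega/\sinh(s\omega)$, both equal to $1/s$ on the zero mode. A harmonic function in the slab $\{0<t<s\}$, with values $f_0$ at $t=0$ and $f_s$ at $t=s$, satisfies
\begin{equation}\label{eq:slab}
-\partial_tu|_{t=0}=J_sf_0-\Pi_sf_s .
\end{equation}
If $Y$ is bounded in the supremum norm and $\Pi_sY$ is self-adjoint, then
\begin{equation}\label{eq:trace}
\|\Pi_sY\|_1\le C_s\|Y\| .
\end{equation}
Indeed, the $(j,k)$ entry of $\Pi_sY$ is at most $C\|Y\|(\Pi_s)_{jj}$ in modulus. By symmetry it is also at most $C\|Y\|\sqrt{(\Pi_s)_{jj}(\Pi_s)_{kk}}$, which is summable.

\begin{proof}[Proof of Proposition \ref{prop:glue}]
In polar coordinates around a marked point, an $A$-harmonic function is a series in the functions $\varrho^{|m+\beta_j/2\pi|}e^{i(m+\beta_j/2\pi)\varphi}$, $m\in\Z$. So the marked points do not contribute to Green's identity, and $\langle f,\Lambda_Ag\rangle=\int\nabla\bar u_f\cdot\nabla u_g$ for smooth data. Thus $\Lambda_A$ is symmetric. It is positive definite because $u_f$ cannot be a nonzero constant. Take $s$ so small that $A$ lies in $\{t>s\}$, and let $P_A$ be the hitting operator from $\{t=s\}$ to the mirror. By \eqref{eq:slab},
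\begin{equation}\label{eq:DN}
\Lambda_A=J_s-\Pi_sP_A .
\end{equation}
Since $J_s-\hat\omega$ is trace class, \eqref{eq:trace} shows that $\Lambda_A$ is self-adjoint and $K_A\in\mathcal E$.

Let $O$ be the empty configuration if $q=0$, and otherwise the charge $-q$ at the point $z=0$, that is, at $t=-\infty$. Put $Z(A)=\psi(A\cup O)$, omitting the factor $|z|^{2\Delta}$ for this point. Dilation covariance (or translation invariance in the strip) gives $Z(A^u)=e^{-2\Delta(q)u}Z(A)$.

Fix $A'\in\mathcal C_q$, and decrease $s$ so that $A'$ also lies in $\{t>s\}$. Let $D$ be the strip or a large disc $R\D$. By \eqref{eq:psi} and conformal invariance,
\begin{equation}\label{eq:ratio}
\frac{\psi_D(A\cup\vartheta B)\,\psi_D(A'\cup O)}{\psi_D(A\cup O)\,\psi_D(A'\cup\vartheta B)}=\exp\big[\lambda\mu_D\big((h_A-h_{A'})(h_{\vartheta B}-h_O)\big)\big].
\end{equation}
The first factor of the integrand vanishes on loops in $\{t<s\}$, and the second vanishes on loops in $\{t>0\}$. Hence only loops meeting both the mirror and $\{t=s\}$ contribute.

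We apply Lemma \ref{lem:cross} to the four terms of the product. Choose the cuts so that none enters the slab, except on the cylinder for one horizontal cut producing the quasi-periodicity. Each term then has the form $\T(P'_EP_A)$, where $P'_E$ is the hitting operator from the mirror to $\{t=s\}$ in the presence of $E\in\{\vartheta B,O\}$. On the cylinder we let $R\to\infty$. This affects only $P_A$ and $P_{A'}$, which converge by recurrence to operators of norm less than $1$.

Reflection maps $B$-harmonic functions to $\vartheta B$-harmonic functions. So the Dirichlet-to-Neumann operator $\Lambda_E$ of the left half is $\Lambda_B$ for $E=\vartheta B$, and it is $\omega$ for $E=O$. Matching normal derivatives at the mirror by \eqref{eq:slab} gives $P'_E=(\Lambda_E+J_s)^{-1}\Pi_s$. Together with \eqref{eq:DN}, this yields $1-P'_EP_A=(\Lambda_E+J_s)^{-1}(\Lambda_A+\Lambda_E)$, and so
\[
e^{-\T(P'_EP_A)}=\det(1-P'_EP_A)=\frac{\Det(\Lambda_A+\Lambda_E)}{\Det(J_s+\Lambda_E)} .
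\]
The denominators cancel in \eqref{eq:ratio}. We conclude that
\[
\psi(A\cup\vartheta B)=Z(A)\,Z'(B)\left[\frac{\Det(\Lambda_A+\Lambda_B)}{\Det(\Lambda_A+\omega)}\right]^{-\lambda},
\]
where $Z'(B)>0$ does not depend on $A$. The left-hand side is symmetric in $A$ and $B$. This forces $Z'(B)=c_qZ(B)\Det(\Lambda_B+\omega)^\lambda$, which proves \eqref{eq:glue}.

Finally, consider the bounded function on $M$ that is $(A\cup O)$-harmonic off $\{t=-u\}$ and whose $t$-derivative drops by $f$ across this section. Its value there is $(\Lambda_{A^u}+\omega)^{-1}f$. Write it as a sum of two terms. The first solves the same problem in $\{t<0\}$ with zero values on the mirror, and is extended by zero; its value at $t=-u$ is $(2\omega)^{-1}(1-e^{-2u\omega})f$. The second then has source $e^{-u\omega}f$ on the mirror, so its value at $t=-u$ is $e^{-u\omega}(\Lambda_A+\omega)^{-1}e^{-u\omega}f$. This proves \eqref{eq:flow}.
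\end{proof}

A \emph{dipole} of size $\eps$ at $x$ consists of a charge $\beta$ at $x$ and a charge $-\beta$ at a point $x'$ with $\eps\le|x-x'|\le2\eps$. Its cut is the segment between them. We write $\ell=\log(1/\eps)$, and we let $\sigma$ be the hitting time of the circle $S_x=\partial B(x,3\eps)$. The next lemma says that, to first order in $1/\ell$, a dipole kills the paths that reach $S_x$.

\begin{lemma}\label{lem:dip}
Fix $a>0$, and let $\eps\to0$.
\begin{itemize}
\item[(i)] If $u$ is harmonic in $B(x,a)$ with the monodromy of a dipole at $x$, and $|u|\le1$, then $u=O(1/\ell)$ on $S_x$.
\item[(ii)] Let $\Omega\supset\overline{B(x,a)}$ be a domain with a Green's function and exit time $\tau$, and let the cuts of $A$ avoid $B(x,a)$. Uniformly in $|y-x|\ge a$, we have $\mathbb P_y(\sigma<\tau)=O(1/\ell)$ and
\[
\E_y\big[h_A(X_{[0,\sigma]});\ \sigma<\tau\big]=\frac{2\pi}\ell G_A(y,x)+O(\ell^{-2}).
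\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(\varrho)$ be the maximum of $|u|$ on $\partial B(x,\varrho)$. As $|u|$ is subharmonic, $m$ is convex in $\log\varrho$. Hence $m(\varrho')-m(\varrho)\le\log(\varrho'/\varrho)/\log(a/\varrho)$ for $\varrho<\varrho'<a$. Lemma \ref{lem:theta} gives $m(\eps/2)\le\theta m(\eps)$. It follows that $m(\eps)=O(1/\ell)$, and then that $m(3\eps)=O(1/\ell)$.

For (ii), use $G_A(y,x)=\E_y[h_A(X_{[0,\sigma]})G_A(X_\sigma,x);\sigma<\tau]$ and the fact that $G_A(\cdot,x)=\ell/2\pi+O(1)$ on $S_x$. The case without phases gives the bound on the probability, and the general case then gives the expansion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
In the strip let $\Omega=\{t>0\}$, and on the cylinder let $\Omega=\{0<t<r\}$. A \emph{test configuration} is a nonempty neutral configuration in $\Omega$ with charges $\pm\beta$. Define its operators $P_A^*,\Lambda_A^*,K_A^*$ as before, using $A$-harmonic functions in $\Omega$ that vanish on the part of $\partial\Omega$ other than the mirror. On the cylinder these functions have the quasi-periodicity of $\hh$. In the strip the starred and unstarred operators coincide. Let $F$ be as in the proposition; we may assume that it is real-valued.

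\emph{Step 1: walls.} We claim that $F(K_A^*)=0$ for every test configuration with $K_A^*\in\mathcal B$. Only the cylinder needs an argument. Let $W_m$ consist of $2m$ equally spaced points on $\{t=r\}$ with alternating charges $\pm\beta$. Let $A_\infty$ be a fixed configuration in $\{t>r+1\}$ with charges $\pm\beta$ and total charge $q$. Then $A_m=A\cup W_m\cup A_\infty$ belongs to $\mathcal C_q$.

Let $u$ be $A_m$-harmonic in $\{t>0\}$ with $|u|\le1$, and let $\kappa$ be the supremum of $|u|$ on $\{t=r\}$. By subharmonicity, $|u|\le\kappa+|t-r|$ for $|t-r|\le1$. Lemma \ref{lem:theta}, applied in discs of radius $\pi/m$ around the points of $W_m$, gives $\kappa\le\theta(\kappa+\pi/m)$. Thus $\kappa=O(1/m)$. Stopping the paths at $\{t=r\}$, we get $\|P_{A_m}-P_A^*\|=O(1/m)$. By \eqref{eq:trace} and \eqref{eq:DN}, $K_{A_m}\to K_A^*$ in $\mathcal E$, and the claim follows by continuity.

\emph{Step 2: dipoles.} Let $A$ be a test configuration, or the empty one, and let $x\in\Omega$ lie off the cuts. Define $g_x\in\hh$ by $u_f(x)=\langle g_x,f\rangle$, where $u_f$ is now the extension to $\Omega$ and inner products are antilinear in the first argument. By Green's formula and \eqref{eq:slab}, for small $s$,
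\[
g_x=\partial_tG_A(\cdot,x)|_{t=0}=\Pi_s\,G_A(\cdot,x)|_{t=s}.
\]
Let $A'$ be $A$ together with a dipole of size $\eps$ at $x$, and let $u_f'$ be the corresponding extension. The two phases agree up to time $\sigma$. So, by Lemma \ref{lem:dip}, for $y$ on $\{t=s\}$,
\begin{align*}
u_f(y)-u'_f(y)&=\E_y\big[h_A(X_{[0,\sigma]})(u_f-u_f')(X_\sigma);\ \sigma<\tau\big]\\
&=\frac{2\pi}\ell G_A(y,x)u_f(x)+O(\ell^{-2})\|f\|_\infty .
\end{align*}
By \eqref{eq:trace} and \eqref{eq:DN}, it follows that in trace norm
\begin{equation}\label{eq:rankone}
\Lambda^*_{A'}=\Lambda_A^*+\frac{2\pi}\ell\,g_x\langle g_x,\cdot\,\rangle+O(\ell^{-2}).
\end{equation}
We have $K^*_\emptyset=0$ in the strip, and $\|K_\emptyset^*\|_1<1/4$ on the cylinder by the choice of $r$. So a single small dipole is a test configuration with $K^*\in\mathcal B$.

\emph{Step 3: products.} Let $A$ be a test configuration, and let $Q$ be a bounded self-adjoint operator on $\hh$ with $\langle g_x,Qg_x\rangle=0$ for all $x$ in a small disc. We claim that $Q=0$. The map $x\mapsto g_x$ is harmonic, with values in $\hh$. Applying $\partial\bar\partial$ to the hypothesis shows that
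\begin{equation}\label{eq:polar}
\langle\partial g_w,Q\,\partial g_x\rangle+\langle\bar\partial g_x,Q\,\bar\partial g_w\rangle=0
\end{equation}
when $w=x$. The left-hand side is holomorphic in $x$ and antiholomorphic in $w$, so \eqref{eq:polar} holds for all $x,w$ in the disc.

If $\beta=\pi$, then $g$ and $Q$ are real, and the two terms in \eqref{eq:polar} are equal. If $\beta<\pi$, keep $w$ fixed and continue $x$ once around a marked point. The first term is multiplied by $e^{\pm i\beta}$ and the second by $e^{\mp i\beta}$, and these factors are different. In both cases the first term vanishes identically.

It remains to check that the vectors $\partial g_x$ span a dense subspace (of the complexification of $\hh$, if $\beta=\pi$). If $f$ is orthogonal to all of them, then $\bar\partial u_f=0$ in the disc, and hence everywhere by analytic continuation. But $u_f$ vanishes on a side of the strip, or on $\{t=r\}$. Being holomorphic, it vanishes identically, so $f=0$. This proves the claim.

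\emph{Step 4: conclusion.} Let $\mathcal Z$ be the nonempty set of those $K_A^*\in\mathcal B$ that come from test configurations. Let $\mathcal I$ be the set of real-analytic functions $\mathcal B\to\R$ that vanish on $\mathcal Z$. By Step 1, $F\in\mathcal I$.

Take any $F_1\in\mathcal I$ and $K_A^*\in\mathcal Z$. The derivative of $F_1$ at $K_A^*$ has the form $Y\mapsto\tr(Q_1Y)$, with $Q_1$ bounded and self-adjoint. Adding a small dipole to $A$ gives another point of $\mathcal Z$. So \eqref{eq:rankone} implies $\langle g_x,\hat\omega^{-1/2}Q_1\hat\omega^{-1/2}g_x\rangle=0$ for all $x$ off the cuts, and $Q_1=0$ by Step 3. Thus every directional derivative of an element of $\mathcal I$ belongs to $\mathcal I$. By induction, all derivatives of $F$ vanish on $\mathcal Z$. Since $\mathcal B$ is connected, $F\equiv0$.
\end{proof}

\section{Winding fields and the occupation field}\label{sec:occ}

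In this section we turn from correlation functions to the random field itself, and we drop the integrality assumption on $\lambda$.

Let $D$ be a bounded simply connected domain with smooth boundary, and write $\langle\cdot\rangle$ for expectation with respect to the loop soup in $D$. Fix $\beta\in(0,\pi]$ with $\Delta=\Delta(\beta)<1/2$. Let $V^\delta(z)=\delta^{-2\Delta}e^{i\beta N^\delta(z)}$, where $N^\delta(z)$ is the total winding around $z$ of the loops of diameter larger than $\delta$. By \cite[Theorem 5.1]{BCL}, $V^\delta$ converges in mean square, in a Sobolev space of negative index, to a random distribution $V$.

For real $f\in C_c^\infty(D)$, put $\gamma(f)=\int_0^{t_\gamma}f(\gamma(s))\,ds$. The \emph{occupation field} $L(f)$ is the compensated sum of $\gamma(f)$ over the soup \cite[Chapter 10]{LJbook}. It is centered, with variance
\[
v(f)=\lambda\mu_D(\gamma(f)^2)=4\lambda\iint f(x)f(y)G(x,y)^2\,dx\,dy .
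\]
Let $\chi$ be a continuous probability density with compact support in $\{1<|w|<2\}$. Write $\da=\da(x,w)$ for the dipole with points $x$ and $x+\eps w$, and put
\begin{equation}\label{eq:est}
L_\eps(f)=\frac{\log(1/\eps)}\pi\iint f(x)\chi(w)\bigg(1-\frac{V(x)\overline{V(x+\eps w)}}{\psi_D(\da)}\bigg)\,dx\,dw .
\end{equation}
The product of the two distributions is tested only away from the diagonal; its precise meaning is given in the proof.

\begin{theorem}[Reconstruction of the occupation field]\label{thm:occ}
If $\Delta<1/2$, then $L_\eps(f)\to L(f)$ in $L^2$ as $\eps\to0$. In particular, for every open $U\subset D$, the restriction of $L$ to $U$ is almost surely a function of the restriction of $V$ to $U$.
\end{theorem}

\begin{remark}
At $\lambda=1/2$ the field $L$ is half the Wick square of a Gaussian free field \cite{LJbook}. On the lattice, \cite[Theorem 2.1]{BCL} samples the spins from an Ising model whose couplings are functions of the amplitude of the free field. The finitely many spins cannot determine that amplitude. Theorem \ref{thm:occ} shows that in the continuum the spin field does determine the Wick square.
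\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:occ}]
Let $Y_\da=V^\delta(x)\overline{V^\delta(x+\eps w)}/\psi_D(\da)$, which has mean $1$ for small $\delta$. Let $\db$ be a second dipole of size $\eps$, at a point $y$. The exponential formula for Poisson processes gives
\begin{align}
\big\langle(1-Y_\da)\overline{(1-Y_\db)}\big\rangle&=e^{\lambda m^\delta}-1,\qquad m^\delta=\mu_D^\delta\big((1-h_\da)(1-\bar h_\db)\big),\label{eq:second}\\
\big\langle(1-Y_\da)L(f)\big\rangle&=\lambda\mu_D^\delta\big((1-h_\da)\gamma(f)\big).\label{eq:mixed}
\end{align}
Both quantities are real. If $\da$ and $\db$ have no common point, then $m^\delta$ takes a constant value $m$ for all small $\delta$. Below, the dipoles are based in the support of $f$.

\emph{Step 1: nearby dipoles.} A loop with $h_\da\ne1$ meets $\overline{B(x,2\eps)}$. By scaling, the mass of such loops with diameter in $[2^k\eps,2^{k+1}\eps]$ is at most the $\mu_\C$-mass of the loops with diameter in $[1,2]$ that meet $\overline{B(0,2^{1-k})}$. This is finite and tends to $0$ as $k\to\infty$, because points are polar. There are $O(\ell)$ relevant values of $k\ge0$. Hence the loops of diameter at least $\eps$ contribute $o(\ell)$ to $m^\delta$, uniformly in $\da$, $\db$ and $\delta$.

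A smaller loop winds around at most one point of each dipole. By the Cauchy--Schwarz inequality and \eqref{eq:one}, the smaller loops that wind around $p\in\da$ and $p'\in\db$ contribute at most $4\Delta\log^+(\eps/|p-p'|)$ to $\lambda m^\delta$. Therefore
\begin{equation}\label{eq:near}
e^{\lambda m^\delta}\le\eps^{-o(1)}\prod_{p'\in\db}\Theta(p'),\qquad\Theta(p')=\prod_{p\in\da}\Big(1\vee\frac\eps{|p-p'|}\Big)^{4\Delta}.
\end{equation}
The two points of $\da$ are at least $\eps$ apart, and $4\Delta<2$. So $\Theta$ has bounded averages over all discs of radius at least $\eps$. It follows that the pairs with $|x-y|\le\eps^{1/4}$ contribute $O(\eps^{1/2-o(1)})$ to the second moment of the cutoff version of \eqref{eq:est}, uniformly in $\delta$.

The bound \eqref{eq:near} also gives a meaning to \eqref{eq:est}. Fix $\eps$, and let $F$ be continuous and supported in a fixed compact subset of $\{(x,x')\in D^2:\eps<|x-x'|<2\eps\}$. Then $\iint F(x,x')V^\delta(x)\overline{V^\delta(x')}\,dx\,dx'$ has $L^2$ norm at most $C\|F\|_\infty$, uniformly in $\delta$. If $F$ is a finite sum of products of smooth functions, this integral converges in $L^1$ to the corresponding expression in $V$. By uniform approximation it converges for every such $F$. The limit is measurable with respect to $V|_U$ whenever $F$ is supported in $U\times U$. This applies to \eqref{eq:est}, since $\psi_D(\da)$ is positive and continuous in the marked points.

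\emph{Step 2: distant dipoles.} Let $|x-y|\ge\eps^{1/4}$. Every loop contributing to $m$ meets both $S_x$ and $S_y$. Let $P,P'$ be the hitting operators from $S_x$ to $S_y$ and back, without phases. Let $P_\da,P'_\db$ be their versions weighted by $h_\da$ and $\bar h_\db$. By Lemma \ref{lem:cross},
\begin{equation}\label{eq:four}
m=\T(PP')-\T(P_\da P')-\T(PP'_\db)+\T(P_\da P_\db').
\end{equation}
As in the proof of Lemma \ref{lem:dip}(ii), the probability $p$ of reaching $S_y$ from $x$ is $2\pi G(x,y)/(\ell+O(1))$. The same holds for the probability $p'$ of reaching $S_x$ from $y$, and both are at most $1/3$ for small $\eps$. By Harnack's inequality, the kernel of $P$ changes by a factor $1+O(\eps^{3/4})$ when the starting point is moved from $S_x$ to $x$, and similarly for $P'$. Hence $\tr(PP')^k=((1+O(\eps^{3/4}))pp')^k$, and
\[
|m|\le4\T(PP')\le C\,G(x,y)^2/\ell^2 .
\]
In particular, $m$ is bounded in this region.

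Now fix $x\ne y$. Apply Lemma \ref{lem:dip}(i) to the kernels of $P_\da$ and $P_\db'$, as functions of the starting point. Together with Harnack's inequality, it shows that they are $O(1/\ell)$ times the kernels of $P$ and $P'$. So the last three terms in \eqref{eq:four} are $O(\ell^{-3})$, and $\ell^2m\to(2\pi G(x,y))^2$.

Let $L_\eps^\delta(f)$ be \eqref{eq:est} with $V^\delta$ in place of $V$. By \eqref{eq:second}, Step 1 and dominated convergence,
\begin{equation}\label{eq:lim1}
\lim_{\eps\to0}\lim_{\delta\to0}\big\langle|L^\delta_\eps(f)|^2\big\rangle=v(f).
\end{equation}

\emph{Step 3: the mixed moment.} The definition of $\mu_D$ gives
\[
\mu_D\big((1-h_\da)\gamma(f)\big)=\int f(y)\,\mu_{y,y}(1-h_\da)\,dy .
\]
A loop from $y$ with $h_\da\neq1$ must leave the largest disc around $y$ that contains no point of $\da$. So $\mu_{y,y}(|1-h_\da|)\le C(1+|\log\operatorname{dist}(y,\da)|)$, and the region $|y-x|<6\eps$ contributes $O(\eps^2\ell)$.

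For $|y-x|\ge6\eps$, the strong Markov property gives
\[
\mu_{y,y}(1-h_\da)=2\,\E_y\big[(G-G_\da)(X_\sigma,y);\ \sigma<\tau\big],
\]
and in the same way $\mu_{y,y}(|1-h_\da|)\le C(1+\log^2|x-y|)/\ell$. For fixed $y\ne x$, Lemma \ref{lem:dip} shows that $\ell\,\mu_{y,y}(1-h_\da)\to4\pi G(x,y)^2$. By \eqref{eq:mixed} and dominated convergence,
\begin{equation}\label{eq:lim2}
\lim_{\eps\to0}\lim_{\delta\to0}\big\langle L^\delta_\eps(f)L(f)\big\rangle=v(f).
\end{equation}

By \eqref{eq:lim1}, \eqref{eq:lim2} and $\langle L(f)^2\rangle=v(f)$, the iterated limit of $\langle|L_\eps^\delta(f)-L(f)|^2\rangle$ is zero. Fatou's lemma in $\delta$ gives $L_\eps(f)\to L(f)$ in $L^2$. If $f$ is supported in $U$, then $L_\eps(f)$ depends only on $V|_U$ for small $\eps$, which proves the last statement.
\end{proof}

\end{document}
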